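\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}{\backslash\!\backslash}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\uu}{\mathbf{u}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\newtheorem*{moviethm}{Theorem \ref{thm:movie}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
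\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Endperiodic maps, uniform unzipping, and veering branched surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Landry and Tsang that the unstable Handel--Miller lamination of a depth one foliation of an atoroidal sutured manifold is carried by a veering branched surface. The branched surface is the suspension of a periodic splitting sequence, which we obtain by unzipping all the cusps of a train track along a single flow. Cusps that move in this way cannot overtake one another, so no shifts occur, and periodicity reduces to the intermediate value theorem. Only three basic properties of the Handel--Miller lamination are used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
According to largely unpublished work of Gabai and Mosher, a taut finite depth foliation of an atoroidal $3$-manifold is almost transverse to a pseudo-Anosov flow. See \cite{Mos96} for the strategy and \cite{LTay26} for a recent discussion. The argument is an induction along a sutured hierarchy, and it begins with a sutured manifold $Q$ foliated with depth one. The monodromy of such a foliation is an endperiodic map $f\colon L\to L$. Handel--Miller theory, as developed by Cantwell, Conlon, and Fenley \cite{CCF21}, provides an $f$-invariant lamination $\Lambda\subset L$, whose suspension is the \emph{unstable Handel--Miller lamination} $\LL^u\subset Q$. (When $\del L=\varnothing$, there is another approach to $\Lambda$ due to Landry, Minsky, and Taylor \cite{LMT23}.)

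Landry and Tsang \cite{LT25} established the base of the induction by carrying $\LL^u$ on a \emph{veering branched surface}. Their model was Agol's construction for pseudo-Anosov maps \cite{Ago11}: find a train track $\tau$ that splits to $f(\tau)$, and suspend the splits. It is not hard to get from $\tau$ to $f(\tau)$ by splits and \emph{shifts}, as Papadopoulos and Penner did in the pseudo-Anosov case \cite{PP87}. But a shift, in which one cusp overtakes another, suspends to a triple point that is not veering. Agol avoids shifts by means of a projectively invariant transverse measure, and $\Lambda$ may have no such measure of full support.

Landry and Tsang get around this with a theory of spiraling train tracks, which they compare by means of partial orders on cusps. They use it to show that maximal splitting in larger and larger cores of $L$ is eventually periodic. To prove that the suspension is veering, they then analyze its faces and sectors using the finer parts of Handel--Miller theory. We know of no other proof.

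\subsection{Summary of results}
The purpose of this paper is to give a simpler proof of their theorem.

\begin{mainthm}[Landry--Tsang]
If $\F$ is a depth one foliation of an atoroidal sutured manifold $Q$, then the unstable Handel--Miller lamination of $\F$ is fully carried by an unstable veering branched surface in $Q$.
\end{mainthm}

The idea is to choose one speed function on a neighborhood of $\Lambda$, constant along ties, and let every cusp unzip at that speed. Two cusps that travel the same way then solve the same differential equation, so neither can catch the other. Moreover, each cusp moves independently of the rest. Asking that one unit of time carry $\tau$ to $f(\tau)$ is therefore a separate one-dimensional problem for each orbit of cusps. For an orbit that escapes to infinity we solve it by recursion, and for a periodic orbit by finding a fixed point of a map of an interval. We call the resulting family of tracks a \emph{splitting movie}.

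\begin{moviethm}
Every Handel--Miller map has a splitting movie whose track at infinity has no large branches and satisfies condition $(*)$ of Lemma \ref{lem:star}. In particular this track is efficient.
\end{moviethm}

The three-dimensional part of the proof is also shorter. The nonprincipal complementary regions are recognized as products by a homotopy equivalence, before a vector field is chosen on them. The vector field is circular on all the required faces at once, because the fibration over the circle is defined on all of $Q$ after collars are removed.

As a result we need no theory of spiraling tracks or laminations, no orders on cusps, and no uniqueness theorem for splittings. Nor do we need the structure of principal regions or the periodicity of border leaves. Our inputs are the three facts in Theorem \ref{thm:HM} and the product theorem for $3$-manifolds. The additional machinery of \cite{LT25} serves there to prove results on uniqueness and on foliation cones, which we do not address.

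We take from \cite{LT25} the definitions, most of which originate in \cite{Mos96}, and the plan of suspending a splitting sequence. The use of the product theorem (where Landry and Tsang credit Mosher), the use of atoroidality, and the exclusion of carried tori by way of closed routes also follow that paper. Lemma \ref{lem:arms}(b) plays the role of their lemmas on colliding and fellow traveling cusps. The removal of large branches in Section \ref{sec:infinity} is a two-dimensional version of a remark in \cite[\S6.3]{LT25}. Unzipping itself is classical; see \cite{PH92}.

\subsection{Outline of paper}
Sections \ref{sec:surfaces} and \ref{sec:movies} take place on surfaces. In Section \ref{sec:surfaces} we recall Handel--Miller theory and describe a neighborhood of $\Lambda$ that $f$ maps into itself. In Section \ref{sec:movies} we unzip it and prove Theorem \ref{thm:movie}. Section \ref{sec:defs} contains the three-dimensional definitions, and Section \ref{sec:main} proves Theorem \ref{thm:main}.

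\medskip
\noindent\textbf{Notational conventions.}
\begin{itemize}
\item $X\cut Y$ is $X$ cut open along $Y$. Its components are the \textbf{complementary regions} of $Y$.
\item Laminations and branched surfaces are considered up to topological isotopy, and we smooth them when convenient.
\end{itemize}

\section{Train tracks and endperiodic maps}\label{sec:surfaces}

\subsection{Review: train tracks and index}
Our train tracks are locally finite and trivalent, may have components without switches, and lie in the interior of the ambient surface. Each switch is a cusp of a complementary region. We say that the cusp \textbf{faces} the side of the switch on which there is a single branch. A branch is \textbf{large} if it has a cusp at each end and both face into it. A \textbf{split} moves these two cusps toward each other until they pass, or until they meet head on and vanish. The second case is a \textbf{collision}. A track or branched surface \textbf{fully carries} a lamination if the lamination lies in an interval-fibered neighborhood of it, transverse to the fibers and meeting each one.

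The \textbf{index} of a compact surface with cusps and corners is $\chi-\frac12\#\text{cusps}-\frac14\#\text{corners}$. It is additive under cutting and gluing. A track in a compact surface is \textbf{efficient} if its complementary regions have nonpositive index, none of them is a disk with two cusps, and no embedded annulus has its boundary smoothly embedded in the track. For tracks that miss the boundary of the surface, this is the definition of \cite[\S2.1]{LT25}.

\begin{lemma}\label{lem:star}
Let $\beta$ be a train track in a compact surface $S$ such that
\begin{itemize}
\item[$(*)$] every complementary region has index at most $0$, and those of index $0$ meet $\del S$.
\end{itemize}
Then $\beta$ is efficient, and every split of $\beta$ satisfies $(*)$.
\end{lemma}

\begin{proof}
A disk with two cusps, or an annulus with smooth boundary in $\beta$, would be a union of regions missing $\del S$ with total index $0$. A split either leaves the regions unchanged or joins two cusps, and in the latter case indices add.
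\end{proof}

\subsection{The Handel--Miller lamination}
Let $L$ be a connected oriented noncompact surface with finitely many ends, none of which has an annular neighborhood. An orientation-preserving homeomorphism $f\colon L\to L$ is \textbf{endperiodic} if each end is attracting or repelling for a power of $f$, and each noncompact component of $\del L$ is free of periodic points. The attracting ends have a closed neighborhood $E_+$ with compact frontier such that $f(E_+)\subset E_+$ and $\bigcap_n f^n(E_+)=\varnothing$. The repelling ends have a neighborhood $E_-$ with the same properties for $f^{-1}$. The \textbf{escaping sets} $\U_\pm=\bigcup_{n\in\Z}f^n(E_\pm)$ are open, and they are infinite cyclic covers of compact surfaces $R_\pm=\U_\pm/\langle f\rangle$.

\begin{theorem}[Handel--Miller, Cantwell--Conlon--Fenley]\label{thm:HM}
There are a complete hyperbolic metric on $L$ with geodesic boundary and a geodesic lamination $\Lambda$ in the interior of $L$ with the following properties, after an isotopy of $f$ and a suitable choice of $E_\pm$.
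\begin{enumerate}[label=\textup{(HM\arabic*)}]
\item $f(\Lambda)=\Lambda$. The frontier components of the sets $f^n(E_+)$ are closed geodesics and properly embedded compact geodesic arcs, any two equal or disjoint. The same holds for $E_-$.
\item No ray in a leaf of $\Lambda$ stays in a compact set.
\item $\Lambda$ is the frontier of $\U_-$.
\end{enumerate}
\end{theorem}

See Theorem 4.54, Corollary 4.50, and Lemma 4.71 of \cite{CCF21}, respectively. Here $\Lambda$ is the \textbf{positive Handel--Miller lamination}, and such an $f$ is a \textbf{Handel--Miller map}. We fix one for the rest of the paper. By (HM3), $\Lambda$ is nowhere dense and $\U_-$ is a union of components of $L-\Lambda$.

\begin{remark}
As in \cite[\S3.4]{LT25}, we allow ends that are half-strips, for which $\Lambda$ is defined by the same construction. If $L$ is itself a strip, then $\Lambda=\varnothing$, the sutured manifold is a product, and Theorem \ref{thm:main} holds with the empty branched surface. We ignore this case.
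\end{remark}

\subsection{Bands and interstices}
Let $K_0$ be the closure of $L-E_+$, and let $K_n=f^n(K_0)$. By a \textbf{juncture} we mean a frontier component of some $K_n$ with $n\ge0$. The junctures form a locally finite family $\J$, with $f(\J)\subset\J$ and $\J-f(\J)$ finite. They cut $L$ into the \textbf{layers} $K_0$, $K_1\cut K_0$, $K_2\cut K_1,\dots$, and $f$ carries each layer other than $K_0$ onto the next. We will often use the fact that geodesics bound no disks, bigons, or smooth annuli.

Since $\Lambda$ misses $E_-$, it meets each layer in a compact set, which by (HM2) is a union of arcs. Call two of these arcs \textbf{parallel} if, together with two subarcs of junctures, they bound a rectangle in the layer. Nearby arcs are parallel, so each layer has finitely many parallel classes, and each class is compact. The rectangles of one class cannot close up into an annulus. Hence they fill out a \textbf{band} $[0,1]\times T$, where $T$ is a compact interval or a point and the arcs are horizontal. Let $N$ be the union of all the bands.

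The components of a layer cut along $\Lambda$ are its \textbf{cells}. The cells inside bands are rectangles, which we call \textbf{gaps}. Each layer has only finitely many other cells. An \textbf{interstice} is a maximal chain of gaps glued end to end along junctures, so $N$ is the union of $\Lambda$ and the interstices. A \textbf{cusp} is a juncture arc at which an interstice stops, and it \textbf{faces} into that interstice. Every cusp is a side of a cell that is not a gap, so each $K_n$ contains finitely many cusps. A half-infinite interstice is an \textbf{arm}.

\begin{lemma}\label{lem:arms}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every interstice is compact with two cusps, or is an arm. The two sides of an arm are asymptotic.
\item Arms are disjoint from $\U_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An interstice cannot close up, since $\Lambda$ has no closed leaves. Lift an infinite end of an interstice to the universal cover. If its sides had distinct ideal endpoints, the lifted junctures crossing it would accumulate on the geodesic joining these points, contrary to local finiteness. So the sides are asymptotic. Distinct geodesics are not asymptotic in both directions, so no interstice is bi-infinite.

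(b) Suppose that an arm $A$ with cusp $c$ meets $\U_-$. Then the interior of the arc $c$ lies in $\U_-$ and its endpoints do not. Hence for large $n$ some frontier component $j$ of $f^n(E_-)$ crosses $c$. Follow $j$ into $A$. It cannot meet $\Lambda$ or $\del L$ there, and it cannot return to $c$ without forming a geodesic bigon. This is impossible, since $j$ is a closed curve or a compact proper arc.
\end{proof}

\begin{lemma}\label{lem:orbits}
The map $f$ sends each interstice $I$ into an interstice $I^+$. This induces an injection $c\mapsto c^+$ of the set of cusps, with finitely many orbits. The cusp of an arm is periodic and lies in $K_0$. Every other orbit has the form $c,c^+,c^{++},\dots$, where $c$ has no predecessor. Finally, $\bigcap_{n\ge0} f^n(N)=\Lambda$.
\end{lemma}

\begin{proof}
Consider a rectangle in $L\cut\Lambda$ with two opposite sides on leaves and the other two on junctures. Any juncture that enters it runs from one leaf side to the other, so the rectangle lies in an interstice. Since $f(\J)\subset\J$, it follows that $f(I)$ lies in an interstice $I^+$. If $I_1^+=I_2^+$, apply the same observation to the preimage of the rectangle between $f(I_1)$ and $f(I_2)$ to get $I_1=I_2$. By (HM2) an arm crosses $f(\J)$ infinitely often, so it likewise contains the image of an arm. Thus $I\mapsto I^+$ is injective and restricts to a bijection of the arms. For a cusp $c$ of $I$, let $c^+$ be the cusp at the corresponding end of $I^+$.

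The map $f$ takes the cusps outside $K_0$ bijectively to the cusps outside $K_1$, and for these $c^+=f(c)$. So periodic cusps lie in $K_0$, and every backward orbit enters $K_1$ and remains there for as long as it is defined. As $K_1$ contains finitely many cusps, there are finitely many orbits, and each is periodic or has a first term. Every arm has a predecessor, so the cusps of arms are periodic. A compact interstice contains points of $E_+$, which escape under $f$, so it is not periodic.

A compact interstice has finitely many predecessors, so its interior misses $f^n(N)$ for large $n$. If an arm has cusp $c$ and period $p$, then $f^{np}(N)$ meets its interior only beyond $f^{np}(c)$, which tends to infinity. This proves the last claim.
\end{proof}

\section{Periodic sequences of train tracks}\label{sec:movies}

\subsection{Conventions and definitions}\label{sec:conventions}
Choose coordinates $[0,1]\times T$ on the bands of the first two layers, and use $f$ to transport those of the second layer to all later layers. A \textbf{vertical} is a juncture, or a segment $\{x\}\times T$ of a band with $0<x<1$.

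If $P$ is one of the finitely many bands in $K_0$, then the junctures cut $f(P)$ into sub-bands placed end to end. Pulling back their verticals gives $P$ a second product structure in which $\Lambda$ is horizontal. Two such structures differ by an isotopy of $P$ that fixes its ends and preserves each arc of $\Lambda$. Taper these isotopies off in the adjacent cells and precompose $f$ with the result. We obtain a homeomorphism $g$ such that:
\begin{itemize}
\item $g$ is isotopic to $f$ by a compactly supported isotopy preserving $\Lambda$, and $g=f$ on $E_+$;
\item $g$ agrees with $f$ setwise on each band and each gap, and sends verticals into verticals.
\end{itemize}
Lemma \ref{lem:orbits} and its proof apply equally to $g$. The symbols $\U_\pm$ continue to refer to $f$.

A \textbf{trimming} of $N$ is obtained by pushing every cusp a positive distance into its interstice, to a vertical position, and deleting the part of $N-\Lambda$ that it sweeps out. A compact interstice may be deleted entirely. We require the deleted pieces to be locally finite, and we keep the same names for the cusps in their new positions. A \textbf{tie} of a trimming is a component of its intersection with a vertical. Ties are arcs or points: if a closed juncture were a tie, the adjacent bands would close up into annuli. If no tie contains two cusps, then collapsing the ties yields a train track that fully carries $\Lambda$, with one switch for each cusp.

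\begin{definition}[Splitting movie]
A \textbf{splitting movie} is a family $(N_s)_{s\in\R}$ with $N_{s+1}=g(N_s)$ such that, for $s\in[0,1]$, the sets $N_s$ are trimmings of $N$ with the following properties.
\begin{enumerate}[label=(M\arabic*)]
\item Each cusp moves continuously and monotonically in the direction it faces, and all but finitely many are stationary. An interstice disappears only when its two cusps meet.
\item No tie contains two cusps, except at finitely many \textbf{events}. At an event a tie contains exactly two cusps, which face opposite ways and are both in motion.
\end{enumerate}
For other $s$, ties are defined using $g$. We write $\tau_s$ for $N_s$ with its ties collapsed.
\end{definition}

Between events $\tau_s$ changes by isotopy. Just before an event the two cusps bound a large branch, and the event splits this branch. It is a collision if they are the two ends of one interstice meeting each other. So for generic $s$ a splitting movie gives a finite sequence of splits from $\tau_s$ to $g(\tau_s)$.

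By (M1), outside a compact set $N_s$ is independent of $s\in[0,1]$, and hence agrees with its image under $f$. There $\tau_0$ is the lift of a train track $\beta\subset R_+$, the \textbf{track at infinity}.

\begin{lemma}\label{lem:exhaust}
Every splitting movie has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\bigcap_s N_s=\Lambda$.
\item Every large branch is eventually split, and until then no other cusp enters it.
\item There is no continuous family of closed train routes in $\tau_s$ defined for all $s\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{lem:orbits}, since $N_n\subset g^n(N)$.

(b) To enter a large branch, a cusp would have to overtake one of the cusps at its ends, which (M2) forbids. If these two never met, part of an interstice between them would survive forever, contrary to (a).

(c) The inclusions $N_s\subset N_0$ send such a family to a continuous family of closed routes in $\tau_0$, which must be constant. So the routes stay in a compact set. But every closed route in $\tau_0$ crosses a juncture, so every closed route in $\tau_n=g^n(\tau_0)$ meets $f^n(E_+)$.
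\end{proof}

\subsection{Unzipping at a common speed}
For a cusp $c$, let $r_c$ be the ray in a leaf of $\Lambda$ that starts at $c$ and runs along the left side of its interstice, continuing along the leaf if the interstice stops. Identify $r_c$ with $[0,\infty)$ using the band coordinates, so that each band has length $1$. As $g$ preserves orientation, it embeds $r_c$ in $r_{c^+}$ as a subray $[a_{c^+},\infty)$. If a cusp $d$ has no predecessor, let $a_d$ be the length of its interstice, which is finite. In both cases $a_d$ is the length, measured from $d$, of the part of the interstice that $g(N)$ misses. Note that $a_d=0$ unless $d$ lies in $K_1$.

\begin{construction}[The flow]
Choose $m$ and $C$ so that, for each of the finitely many cusps $d$ in $K_1$, the segment $[0,a_d]\subset r_d$ lies in $K_m$ and $a_d<C$. Define $v\colon N\to[0,C]$ to be $C$ on the junctures in $K_m$, to be $0$ on all other junctures, and to be an affine function of the first coordinate on each band. Then $v$ is constant on verticals, has compact support, and equals $C$ in $K_m$. Also, $g$ sends zeros of $v$ to zeros of $v$.

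On each ray $r_d$ the function $v$ is Lipschitz. Let $\psi^s$, for $s\ge0$, be the flow of $\dot x=v(x)$ on $r_d$. By the choice of $m$ and $C$,
\begin{equation}\label{eq:fast}
\psi^1(0)\ge a_d, \quad\text{with strict inequality if $d$ lies in $K_1$.}
\end{equation}
\end{construction}

Assign distinct numbers in $(0,\frac12)$ to the nonperiodic orbits of cusps, and write $\eps(c)$ for the number assigned to the orbit of $c$.

\begin{lemma}\label{lem:positions}
There are points $x_c>0$ in the rays $r_c$ such that
\begin{equation}\label{eq:periodic}
\psi^1(x_{c^+})=g(x_c)\quad\text{for every cusp $c$,}
\end{equation}
and such that $x_c=\eps(c)$ and $v(x_c)=0$ for all but finitely many $c$.
\end{lemma}

\begin{proof}
By \eqref{eq:fast}, $\Phi=g^{-1}\circ\psi^1\colon r_{c^+}\to r_c$ is well defined. It is continuous and strictly increasing, so it sends positive points to positive points. We must solve $x_c=\Phi(x_{c^+})$.

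Far enough along a nonperiodic orbit, $v$ vanishes on $[0,1]\subset r_c$ and $g$ preserves the coordinate there. For these cusps put $x_c=\eps(c)$. The equation then determines the finitely many earlier terms.

On a periodic orbit, let $y_c$ be the first zero of $v$ on $r_c$, which exists by (HM2). Since $g(y_c)$ is a zero of $v$, we have $\psi^1(y_{c^+})=y_{c^+}\le g(y_c)$. Hence $\Phi$ maps $[0,y_{c^+}]$ into $[0,y_c]$. If $p$ is the period, then $\Phi^p$ has a fixed point in $[0,y_c]$, and this point is not $0$ by \eqref{eq:fast}. Take it to be $x_c$, and use $\Phi$ to define the rest of the orbit.
\end{proof}

For $s\in[0,1]$, let $N_s$ be the trimming in which each cusp $c$ is at $\psi^s(x_c)$. A compact interstice is deleted if these positions for its two cusps have passed each other. By \eqref{eq:periodic}, what remains of $I^+$ at time $1$ is the $g$-image of what remains of $I$ at time $0$. By \eqref{eq:fast}, an interstice with no predecessor is gone at time $1$. Thus $N_1=g(N_0)$, and we extend the family to all $s\in\R$ by $N_{s+1}=g(N_s)$.

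The next proposition is the main step. It requires no general position argument.

\begin{proposition}\label{prop:movie}
The family $(N_s)$ is a splitting movie.
\end{proposition}

\begin{proof}
Property (M1) holds by Lemma \ref{lem:positions}. For (M2), suppose that distinct cusps $c$ and $d$ lie on one tie of $N_s$, with $s\in[0,1]$, and that
\begin{itemize}
\item[$(\dagger)$] they face the same way, or $v=0$ on this tie.
\end{itemize}
We will derive a contradiction. Let $\sigma$ be the subarc of the tie from $c$ to $d$, including both.

Run time backward. Every interstice then grows at both ends at speed $v$. So if it contains a point at time $s$, then at time $s-u$ it contains everything that can be reached from this point by flowing for time $u$ in either direction. We can therefore slide $\sigma$ along the leaves at speed $v$, against the direction $c$ faces, and after time $u\le s$ it lies in a tie of $N_{s-u}$. By $(\dagger)$, both cusps move with it. We obtain an arc $\sigma_0$ from $c$ to $d$ in a tie of $N_0$.

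Now $g(\sigma_0)$ joins $c^+$ to $d^+$ in a tie of $N_1$, and again $(\dagger)$ holds. Repeating the argument gives, for each $n\ge0$, an arc $\sigma_n$ in a tie of $N_0$ joining the $n$th successors of $c$ and $d$. Every interstice that $\sigma_n$ crosses has at least $n$ successive predecessors.

Far along a nonperiodic orbit, a cusp is alone on its tie in $N_0$, because the numbers $\eps$ are distinct and less than $\frac12$. So $c$ and $d$ are both periodic. Then $\sigma_n=\sigma_0$ for infinitely many $n$, and by Lemma \ref{lem:orbits} every interstice crossed by $\sigma_0$ is an arm. By Lemma \ref{lem:arms}(b), $\sigma_0$ misses $\U_-$. But $\sigma_0$ is transverse to $\Lambda$ and has a point of $\Lambda$ in its interior, so it meets $\U_-$ by (HM3). This is the desired contradiction.

Thus two cusps on a tie face opposite ways and are both in motion. There cannot be three, since two of them would face the same way. During $[0,1]$ finitely many cusps move, each through finitely many bands, and two cusps crossing a band in opposite directions meet at most once on the way. So there are finitely many events.
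\end{proof}

\subsection{The track at infinity}\label{sec:infinity}

\begin{lemma}\label{lem:index}
The track at infinity of this movie satisfies $(*)$.
\end{lemma}

\begin{proof}
The surface $R_+$ is obtained from the layer $K_1\cut K_0$ by gluing its junctures in pairs. The cells of this layer have geodesic sides, and each corner lies between a side on a juncture and a side on $\Lambda\cup\del L$. So each cell has nonpositive index, and a cell of index $0$ is a rectangle. Such a rectangle is a gap unless it has a side on $\del L$.

A complementary region of $\beta$ is made by gluing together some of the cells that are not gaps along juncture sides, and pinching each of their remaining juncture sides to a cusp. Pinching replaces two corners by a cusp, so the index of the region is the sum of the indices of these cells. It is nonpositive, and it is zero only if the region meets $\del R_+$.
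\end{proof}

\begin{theorem}\label{thm:movie}
Every Handel--Miller map has a splitting movie whose track at infinity has no large branches and satisfies condition $(*)$ of Lemma \ref{lem:star}. In particular this track is efficient.
\end{theorem}

\begin{proof}
Suppose the track at infinity $\beta$ of a splitting movie has a large branch $b$. We construct a movie with fewer events per period whose track at infinity is a split of $\beta$. Starting from Proposition \ref{prop:movie}, the theorem then follows by induction and Lemmas \ref{lem:index} and \ref{lem:star}.

A lift of $b$ far out in $E_+$ is a stationary large branch of $\tau_s$ for all $s\le0$. By Lemma \ref{lem:exhaust}(b) it is split at some time $s_0$. Let $s_1$ be slightly greater than $s_0$, and let $X$ be the part of $N_0-\Lambda$ swept out by the two cusps of this branch up to time $s_1$. We perform this split and its translates in advance, by setting
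\[
N_s'=N_s-\bigcup_{k\in\Z}g^k(X).
\]
Only the terms with $k\ge s-s_1$ meet $N_s$, and these are locally finite because $X$ has compact closure in $E_+$.

In the new family the two cusps wait at their time $s_1$ positions until time $s_1$, or are absent if the split is a collision. Their translates behave in the same way, all other cusps move as before, and each new tie lies in an old one. The waiting positions are on distinct ties. No other cusp reaches these ties while they wait: this holds by Lemma \ref{lem:exhaust}(b) until shortly before $s_0$, and by (M2) from then until $s_1$. So $(N'_s)$ is a splitting movie with one orbit of events removed and none added. Its track at infinity is $\beta$ split along $b$.
\end{proof}

\section{Sutured manifolds and veering branched surfaces}\label{sec:defs}

This section recalls the definitions needed for Theorem \ref{thm:main}, following \cite[\S\S5--6]{LT25}.

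\subsection{Sutured manifolds and depth one foliations}
A \textbf{sutured manifold} is a compact oriented $3$-manifold $Q$ with a decomposition $\del Q=R_+\cup\gamma\cup R_-$, where $\gamma$ is a union of tori and of annuli joining $R_+$ to $R_-$. We call the components of $\gamma$ \textbf{sutures}, and we may assume that $Q$ is connected. A \textbf{depth one foliation} $\F$ is a cooriented foliation, transverse to $\gamma$ and tangent to $R_\pm$, pointing out along $R_+$ and in along $R_-$, whose noncompact leaves are the fibers of a fibration $Q-(R_+\cup R_-)\to S^1$.

The Handel--Miller lamination of $\F$ is defined when the monodromy is endperiodic, so no component of $R_\pm$ is a torus. Let $f\colon L\to L$ be a Handel--Miller representative of the monodromy. Then $Q$ is the \textbf{compactified mapping torus} of $f$, that is, the quotient of
\[
(L\times\R)\cup(\U_+\times\{+\infty\})\cup(\U_-\times\{-\infty\})
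\]
by $(x,t)\mapsto(f(x),t-1)$. See \cite[\S12]{CCF21} or \cite[\S3]{FKLL23}. The two meanings of $R_\pm$ agree, and $\del_t$ generates the \textbf{suspension flow}. The \textbf{unstable Handel--Miller lamination} $\LL^u$ is the closure of the image of $\Lambda\times\R$.

We call $Q$ \textbf{atoroidal} if every $\pi_1$-injective embedded torus is peripheral, meaning parallel to a toral suture. This is the sense in which boundary parallelism is used in \cite[\S7.5 and Appendix A]{LT25}.

\subsection{Dynamic branched surfaces}
A \textbf{branched surface} $B\subset Q$ is locally modeled on the union of the three sheets
\begin{equation}\label{eq:model}
z=0,\qquad z=\kappa(x),\qquad z=-\kappa(y)
\end{equation}
in $\R^3$, where $\kappa(x)=e^{-1/x}$ for $x>0$ and $\kappa(x)=0$ otherwise. Ours will miss $R_-\cup\gamma$ and be the product of a train track with an interval near $R_+$. The nonmanifold points form the \textbf{branch locus}, a union of immersed \textbf{branch arcs} and \textbf{branch loops} that cross at \textbf{triple points}. It cuts $B$ into \textbf{sectors}. The \textbf{maw side} of a branch curve is its one-sheeted side.

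Let $V$ be a continuous nonvanishing vector field on $Q$ that is tangent to $\gamma$, inward along $R_-$, and outward along $R_+$. The pair $(B,V)$ is an \textbf{unstable dynamic branched surface} if $V$ is tangent to $B$, is smooth on $B$ away from the branch locus, points to the maw side along the branch locus, and has a unique forward trajectory from each point of $B$.

The boundary of a complementary region of $B$ consists of $\pp$-, $\mm$-, $\bb$-, and $\uu$-\textbf{faces}, which lie in $R_+$, $R_-$, $\gamma$, and $B$, respectively. Two $\uu$-faces meet along \textbf{cusp edges}, one for each branch arc or loop. The field $V$ is \textbf{circular} on a set if some map from this set to $S^1$ is monotone along trajectories. If $V$ is circular on an annular $\uu$-face, the direction of its closed orbits is the \textbf{dynamic orientation} of the face.

\begin{definition}[Cusped tori and products]\label{def:pieces}
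A complementary region $D$ is a \textbf{$\uu$-cusped torus} if $V$ is circular on $D$, and $D$ is a mapping torus of one of the following: a disk with at least two cusps, or an annulus with at least one cusp on one boundary circle and none on the other, which sweeps out a $\bb$-face.

It is a \textbf{$\uu$-cusped product} if $D\cong S\times[0,1]$ for a compact surface $S$ with $\chi(S)\le0$, and:
\begin{enumerate}[label=(\alph*)]
\item $S\times\{0\}$ is an $\mm$-face, $\del S\times[0,1]$ consists of $\bb$-faces, and $S\times\{1\}$ consists of $\pp$- and $\uu$-faces;
\item every forward trajectory accumulates on a $\uu$-face, or ends on a $\pp$-face or a cusp edge;
\item the $\pp$-faces have nonpositive index;
\item $V$ is circular on each $\uu$-face;
\item the dynamic orientations of the two faces at any circular cusp edge disagree.
\end{enumerate}
We call $(B,V)$ \textbf{very full} if every complementary region is of one of these two kinds.
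\end{definition}

\subsection{Veering branched surfaces}
A \textbf{source orientation} of the branch locus orients each branch arc and loop outside finitely many points, the \textbf{sources}, so as to point away from them.

\begin{definition}[Veering]\label{def:veering}
An \textbf{unstable veering branched surface} is a very full unstable dynamic branched surface $(B,V)$ with a source orientation such that:
\begin{enumerate}
\item at a triple point, each of the two branch curves is oriented toward the maw side of the other;
\item the track $B\cap R_+$ is efficient and has no large branches;
\item each branch loop is oriented in agreement with the dynamic orientations of the two $\uu$-faces at its cusp edge;
\item no annulus or M\"obius band sector lies on the maw side of its entire boundary;
\item no torus or Klein bottle is carried by $B$.
\end{enumerate}
\end{definition}

\section{A veering branched surface for the Handel--Miller lamination}\label{sec:main}

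Fix an atoroidal sutured manifold $Q$ with a depth one foliation, and a splitting movie $(N_s)$ for its monodromy as in Theorem \ref{thm:movie}.

\subsection{Construction of $B$}\label{sec:B}
By Section \ref{sec:conventions}, we may use $g$ in place of $f$ to form the pair $(Q,\LL^u)$. The set $\bigcup_t N_{-t}\times\{t\}$ is invariant under $(x,t)\mapsto(g(x),t-1)$. Let $\NN\subset Q$ be the closure of its image, and let $B$ be obtained from $\NN$ by collapsing the ties. Thus $B$ is the suspension of a periodic splitting sequence, as in \cite{Ago11}, with the tracks folding as $t$ increases. It fully carries $\LL^u$, misses $R_-\cup\gamma$, and meets $R_+$ in $\beta$. We identify $Q-B$ with $Q-\NN$.

The suspension flow gives product collars of $R_\pm$ in which $B$ and $\LL^u$ are unions of flow lines. Deleting smaller open collars does not change the topological type of $(Q,B,\LL^u)$. After doing so, the function
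\[
\theta=t\bmod 1\colon Q\to S^1
\]
is defined on all of $Q$. We smooth the suspension so that $\theta$ is a submersion on $Q$ and on each sheet of $B$, and so that its only critical points on branch curves are nondegenerate minima at the collisions.

Orient the branch locus by increasing $\theta$. This is a source orientation, with sources at the collisions. By Lemmas \ref{lem:orbits} and \ref{lem:exhaust}(a), each orbit of arms gives a branch loop with no source. Each orbit of compact interstices present in the movie gives a branch arc with one source and both ends on $R_+$.

The events other than collisions give the triple points. Near one of them there are coordinates $(x,t)$ on the middle sheet in which the two cusps trace the lines $x=-t$ and $x=t$. For $t>0$ they face each other across a large branch, so their maw sides are $\{x>-t\}$ and $\{x<t\}$, respectively. The upward direction of each line points to the maw side of the other. This proves condition (1) of Definition \ref{def:veering}.

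We now choose $V$ along $B$. We require it to be tangent to $B$ and smooth on each sheet, to point to the maw side along the branch locus and outward along $\beta$, and to satisfy
\begin{equation}\label{eq:theta}
d\theta(V)>0 .
\end{equation}
These conditions are convex, so it is enough to satisfy them locally. At a triple point or source, take $\del_t$ in local coordinates. At any other branch point, tilt the oriented tangent of the branch curve slightly toward the maw side. Away from the branch locus, take any direction in which $\theta$ increases, using the suspension flow along $\beta$.

Note that $V$ points out of each $\uu$-face along its entire boundary. By the Poincar\'e--Hopf theorem, every $\uu$-face has Euler characteristic $0$.

\subsection{The complementary regions of $B$}
We use the following form of the product theorem \cite[Theorem 10.2]{Hem76}. Let $D$ be a compact orientable irreducible $3$-manifold, and let $S\subset\del D$ be a compact connected surface with $\chi(S)\le0$. If $\pi_1(S)\to\pi_1(D)$ is an isomorphism, then $(D,S)\cong(S\times[0,1],S\times\{0\})$. This applies whenever the inclusion $S\to D$ is a homotopy equivalence, since $D$ is then aspherical and hence irreducible.

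\begin{lemma}\label{lem:product}
A complementary region $D$ that meets $R_-$ is a product $S\times[0,1]$ with $\chi(S)\le0$ satisfying Definition \ref{def:pieces}(a). It has no circular cusp edges.
\end{lemma}

\begin{proof}
Let $W$ be the mapping torus of $g|_{\U_-}$. It is also the mapping torus of the deck transformation $f|_{\U_-}$, so it is homeomorphic to $R_-\times\R$, with one end a collar of $R_-$. For $x\in\U_-$, the set of $t$ with $x\notin N_{-t}$ is an interval unbounded below, because the sets $N_s$ are nested. It is nonempty by Lemma \ref{lem:exhaust}(a). So the backward suspension flow preserves the open set $W-\NN$ and pushes every compact subset of $W$ into it. Hence $W-\NN\to W$ is a homotopy equivalence.

It follows that $D$ contains exactly one component $S$ of $R_-$, and that $S\to D$ is a homotopy equivalence. The surface $S$ has a connected infinite cover, so $\chi(S)\le0$, and $D\cong S\times[0,1]$. The sutures adjacent to $S$ lie in $D$, and we may take them to be $\del S\times[0,1]$. Any other annular suture meets another component of $R_-$, and $S\times\{1\}$ is not a torus. So $S\times\{1\}$ consists of $\pp$- and $\uu$-faces. A circular cusp edge of $D$ would come from an arm meeting $\U_-$, contrary to Lemma \ref{lem:arms}(b).
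\end{proof}

\begin{lemma}\label{lem:torus}
If a complementary region $D$ misses $R_-$, then $\theta|_D$ is a fibration. Each component of a fiber is a disk with at least three cusps, or an annulus with one boundary circle in $\del L$ and at least one cusp on the other.
\end{lemma}

\begin{proof}
We first show that $D$ misses $R_+$. In a region $S\times[0,1]$ from Lemma \ref{lem:product}, the $\uu$-faces have Euler characteristic $0$, and each cusp edge is an arc joining two cusps of $\pp$-faces. Computing $\chi(S\times\{1\})$ shows that the $\pp$-faces of this region have total index $\chi(S)$. On the other hand, the $\pp$-faces of all regions together have total index $\chi(R_+)$. This equals $\chi(R_-)$, by the Poincar\'e--Hopf theorem for the suspension flow. So the $\pp$-faces of the regions missing $R_-$ have total index $0$. By $(*)$, each of them meets an annular suture, and its region therefore meets $R_-$. Hence there are no such faces.

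All cusp edges of $D$ are therefore circles. Thus $\theta$ is a submersion on $D$, on its faces, and on its edges, so it is a fibration. A component $\Sigma$ of a generic fiber is a compact complementary region of some $\tau_s$, and all its cusps belong to arms. Restoring these arms gives a complementary region of the geodesic lamination $\Lambda$, so $\Sigma$ is $\pi_1$-injective in $L$. Each boundary circle of $\Sigma$ that is not in $\del L$ has a cusp, as $\Lambda$ has no closed leaves. There is at least one such circle, as $L$ is noncompact. If $\Sigma$ is a disk, then the region of $\Lambda$ is an ideal polygon by Lemma \ref{lem:arms}(a), so $\Sigma$ has at least three cusps.

Suppose $\Sigma$ is not a disk. A cusped boundary circle of $\Sigma$ is then essential in $L$, and it sweeps out a $\pi_1$-injective torus in $\del D$. Push this torus slightly into $D$ and call it $T$. By atoroidality, $T$ cobounds a product $Y$ with a toral suture. The set $Y$ misses $R_\pm$, so it meets each leaf of $\F$ in a compact set. Its boundary misses $\NN$, so $Y$ misses $\LL^u$ by (HM2). Since every tie meets $\LL^u$, it misses $\NN$ as well. Hence $D$ is the union of $Y$ and a collar, and $\pi_1(\Sigma)$ embeds in $\Z^2$. Therefore $\Sigma$ is an annulus whose other boundary circle lies in $\del L$.
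\end{proof}

\subsection{Extending the vector field}

\begin{proposition}\label{prop:full}
The field $V$ extends over $Q$ so that $(B,V)$ is a very full unstable dynamic branched surface.
\end{proposition}

\begin{proof}
We work in one complementary region $D$ at a time. Let $\del_+D$ be the union of its $\pp$- and $\uu$-faces. Choose a smooth function $\rho\ge0$ on $D$ that vanishes exactly on $\del_+D$. We arrange that near each point of $\del_+D$ it is a positive smooth function times the product of defining functions for the $\pp$- and $\uu$-faces through that point.

First we extend $V$ near $\del_+D$, smoothly off the cusp edges, so that it is outward on $\pp$-faces, tangent to $\bb$-faces, and satisfies
\begin{equation}\label{eq:rho}
d\rho(V)<0\quad\text{wherever $\rho$ is small and positive.}
\end{equation}
These conditions are again convex, so we may work locally. Near an interior point of a $\uu$-face, use $\rho$ as a coordinate and give $V$ the normal component $-\rho\,\del_\rho$. Near a cusp edge we have $D=\{x\ge0,\ 0\le z\le\kappa(x)\}$ as in \eqref{eq:model}, and $dx(V)<0$. Put $w=z/\kappa(x)$. Interpolate the $x$- and $y$-components of $V$ linearly in $w$ between the two faces, and choose the $z$-component so that $dw(V)=0$. This is continuous at the edge. Since $\rho$ is a positive smooth multiple of $\kappa(x)^2w(1-w)$,
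\[
d(\log\rho)(V)=2x^{-2}\,dx(V)+O(1),
\]
which is negative for small $x$. Near $R_+$, take $V$ outward; the defining function of $R_+$ then contributes a term to $d(\log\rho)(V)$ that tends to $-\infty$.

By \eqref{eq:rho}, no forward trajectory leaves $B$. Within $B$, forward trajectories are unique because $V$ is smooth on sheets and crosses the branch locus toward the one-sheeted side.

Suppose that $D$ misses $R_-$. By continuity, \eqref{eq:theta} holds near $\del_+D$. Patch $V$ with the suspension flow, so that \eqref{eq:theta} holds on all of $D$. By Lemma \ref{lem:torus}, $D$ is a $\uu$-cusped torus.

Suppose instead that $D$ contains a component $S$ of $R_-$. For small $\delta>0$, the set $D_\delta=\{\rho\ge\delta\}$ is a deformation retract of $D-\del_+D$, by \eqref{eq:rho}. Lemma \ref{lem:product} and the product theorem give $D_\delta\cong S\times[0,1]$, with $S\times\{1\}=\{\rho=\delta\}$. Extend $V$ over $D_\delta$ by the product vector field. We interpolate in a thin collar of $S\times\{1\}$, where both fields increase the last coordinate. Every forward trajectory in $D_\delta$ then leaves it, and afterward $\rho$ decreases to $0$ along the trajectory. As $V$ is transverse to the $\pp$-faces, this gives Definition \ref{def:pieces}(b). Conditions (a) and (e) hold by Lemma \ref{lem:product}, condition (c) by $(*)$, and condition (d) by \eqref{eq:theta}. So $D$ is a $\uu$-cusped product.
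\end{proof}

\subsection{The branched surface is veering}

\begin{theorem}[Landry--Tsang]\label{thm:main}
If $\F$ is a depth one foliation of an atoroidal sutured manifold $Q$, then the unstable Handel--Miller lamination of $\F$ is fully carried by an unstable veering branched surface in $Q$.
\end{theorem}

\begin{proof}
The branched surface $B$ fully carries $\LL^u$, and $(B,V)$ is very full by Proposition \ref{prop:full}. We check the conditions of Definition \ref{def:veering}.
\begin{itemize}
\item Condition (1) was proved in Section \ref{sec:B}.

\item Condition (2) holds by Theorem \ref{thm:movie}, since $B\cap R_+=\beta$.

\item Condition (3) holds because $\theta$ increases both along branch loops and along closed orbits in $\uu$-faces.

\item For condition (4), suppose that a sector lies on the maw side of its entire boundary. Then $V$ points into it everywhere along its boundary, so its interior contains a bi-infinite trajectory. At a generic time the trajectory lies in a compact branch of some $\tau_s$. This branch is not a circle, by (HM2), so it is large. Follow the trajectory backward, so that $s\to\infty$ by \eqref{eq:theta}. It never meets the branch locus, so this large branch is never split. This contradicts Lemma \ref{lem:exhaust}(b).

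\item For condition (5), note that $\theta$ is a submersion on any closed surface carried by $B$, and so fibers that surface by circles. Following one circle backward gives a continuous family of closed routes in $\tau_s$ for all $s\ge0$. This contradicts Lemma \ref{lem:exhaust}(c).\qedhere
\end{itemize}
\end{proof}

\end{document}
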